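\documentclass[onecolumn,nofootinbib,aps,prd]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\br}[1]{[\![#1]\!]}
\allowdisplaybreaks
\begin{document}

\title{$\rho$-meson longitudinal leading-twist distribution amplitude:
the complete $O(\alpha_s^2)$ perturbative term in the sum rules for all moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by recent QCD sum rule determinations of the $\rho$-meson longitudinal leading-twist distribution amplitude (DA) $\phi_{2;\rho}^\|(x,\mu)$, we calculate the perturbative spectral density of these sum rules at next-to-next-to-leading order (NNLO), for all momentum fractions and all color structures. Beyond the second moment, only the part proportional to $\beta_0$ was available at this order. We obtain the remainder from a conformal Ward identity at the critical point in $4-2\epsilon$ dimensions. The density is given in classical polylogarithms, and all its Gegenbauer moments in harmonic sums. For $n=4,6,8,10$ the new term is $1.3$, $2.4$, $3.9$ and $5.8$ times the $\beta_0$ term, and it dominates at the endpoints. With the standard local condensates we find $\langle\xi^2\rangle_{2;\rho}^\|=0.250^{+0.015}_{-0.011}$ and $a_{2;\rho}^\|=0.145^{+0.044}_{-0.032}$ at $\mu=1~{\rm GeV}$, consistent with lattice QCD.
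\end{abstract}
\maketitle

\section{Introduction}

Exclusive processes with a longitudinally polarized $\rho$ meson depend on its leading-twist distribution amplitude (DA) $\phi_{2;\rho}^\|(x,\mu)$. An example is the decay $D\to\rho\ell^+\nu_\ell$, measured by the CLEO and BESIII collaborations~\cite{exp}. The DA has been studied with QCD sum rules (SRs) based on local~\cite{CZ,BB} and nonlocal~\cite{NLC} condensates, lattice QCD (LQCD)~\cite{lat}, and Dyson-Schwinger equations~\cite{DSE}.

In 2023, Zhong, Dai and Fu~\cite{ZDF} calculated its moments in $\xi=2x-1$ up to tenth order in the background field theory. They found $\langle\xi^2\rangle_{2;\rho}^\|=0.220(6)$, or $a_{2;\rho}^\|=0.059(18)$, at $1~{\rm GeV}$. A 2026 update gives $a_{2;\rho}^\|=0.074^{+0.039}_{-0.036}$~\cite{Luo}. Both values lie below the LQCD result $0.132(27)$ at $2~{\rm GeV}$~\cite{lat}, and both use the leading-order (LO) perturbative spectral density. That density has the asymptotic shape and contributes nothing to the Gegenbauer moments with $n\ge2$. The next-to-leading-order (NLO) term~\cite{MR,BB} is therefore their first perturbative contribution, and the NNLO term is the first correction to it.

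At NNLO, Gracey~\cite{Gracey} computed the correlators with at most two derivatives, which covers $n\le2$. For general $x$, Mikhailov and Volchanskiy obtained the term of order $\beta_0\alpha_s^2$~\cite{MV} and then the renormalon chains to all orders~\cite{MV2}. To our knowledge, the rest of the NNLO density is not known for any $n\ge4$.

In this paper we derive it in closed form. We use the conformal constraints introduced by M\"uller~\cite{Mueller}, in the formulation of Braun and Manashov~\cite{BM}, and the two-loop conformal anomaly of Braun, Manashov, Moch and Strohmaier~\cite{BMMS16}. The orthogonality of conformal operators was used by Braun, Chetyrkin and Manashov~\cite{BCM} to extract mixing matrices from computed correlators, and we apply it in the opposite direction. A conformal prediction was completed by a separately calculated $\beta_0$ term in Ref.~\cite{MMP}, for the photon-pion form factor.

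Section~\ref{sec:2} derives the NNLO density, its moments and the sum rules. Section~\ref{sec:3} contains the numerical results, and Sec.~\ref{sec:4} is a summary. The integrals are worked out in the Appendices.

\section{Theoretical framework}\label{sec:2}

The sum rules for the $\xi$-moments follow from the correlator
\begin{align}
i\int d^4y\,e^{iq\cdot y}\langle0|T\{J_n(y)J_0^\dagger(0)\}|0\rangle=(\eta\cdot q)^{n+2}I_n(q^2),
\end{align}
where $J_n=\bar d\slashed\eta(i\eta\cdot\overleftrightarrow D)^nu$ and $\eta^2=0$. For massless quarks, in the $\overline{\rm MS}$ scheme, we define the perturbative density $\Phi$ by
\begin{align}
\frac1\pi{\rm Im}\,I_n^{\rm pert}(s)=\frac{N_c}{2\pi^2}\int_0^1dx\,\xi^n\,\Phi(x,s).
\end{align}
We write $a=\alpha_s(\mu)/4\pi$, $\beta_0=\frac{11}3N_c-\frac23n_f$, $\ell=\ln(s/\mu^2)$, $\bar x=1-x$, $l=\ln x$, $\bar l=\ln\bar x$ and $L=l-\bar l$. A bar on a function means $x\to\bar x$, and $\hat{\mathbf S}f=f+\bar f$. We also need three functions that vanish at $x=1$,
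\begin{align}
\cD=\Li_2(x)-\zeta_2,\qquad \cS=S_{1,2}(x)-\zeta_3,\qquad
\cT=3\Li_3(x)-l\Li_2(x)-\zeta_2l-3\zeta_3,
\end{align}
where $S_{1,2}(x)$ is the Nielsen polylogarithm. They satisfy
\begin{align}
x\cD'=-\bar l,\qquad x\cS'=\tfrac12\bar l^2,\qquad x\cT'=\cD-\bar\cD,\qquad \cD+\bar\cD=-l\bar l-\zeta_2.\label{eq:rules}
\end{align}

The color factors at NNLO are $C_F^2$, $C_FC_A$ and $C_Fn_f$. Since $C_A=2C_F+1/N_c$, we can write
\begin{align}
\Phi=x\bar x\Big\{1+aC_Fg_1+a^2\Big[C_F^2\,g_P+\frac{C_F}{N_c}\,g_N+C_F\beta_0\,g_\beta\Big]\Big\}+O(a^3).\label{eq:Phi}
\end{align}
The known terms are $g_1=5-2\zeta_2+L^2$~\cite{MR,BB} and~\cite{MV}
\begin{align}
g_\beta=\frac56(L^2-2\zeta_2)+\frac76-\hat{\mathbf S}\Big\{5\Li_3(x)-l\Li_2(x)+\frac{l^2\bar l}2-\frac{l^3}6-2\zeta_2l
+\frac1{\bar x}\Big[\cD-\frac34l^2+\Big(\frac{31}{12}-\ell\Big)l\Big]\Big\}.\label{eq:gb}
\end{align}
The normalization is that of the $e^+e^-$ annihilation cross section~\cite{CKT},
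\begin{align}
6\int_0^1dx\,\Phi=1+3C_Fa+a^2\Big[\frac12C_F^2+\frac{C_F}{N_c}+C_F\beta_0\Big(\frac{33}2-12\zeta_3-3\ell\Big)\Big].\label{eq:norm}
\end{align}
Our task is to find $g_P$ and $g_N$.

Consider QCD in $d=4-2\epsilon$ dimensions at the critical point $\epsilon=-b$, where $b=\beta_0a+\beta_1a^2+\cdots$. There the correlators of twist-two operators are conformally invariant in perturbation theory~\cite{BM,BMMS19}. The operators $J_n$ are generated by the renormalized light-ray operator $O(z_1,z_2)=\bar d(z_1\eta)\slashed\eta u(z_2\eta)$, with the Wilson line implied. The generator of special conformal transformations along a second light-like vector $\bar\eta$ acts on it as~\cite{BMMS16,BMMS17}
\begin{align}
S_+=z_1^2\partial_1+z_2^2\partial_2+(z_1+z_2)\big(2+b+\tfrac12\mathbb H\big)+z_{12}\Delta,\qquad z_{12}=z_1-z_2.\label{eq:Splus}
\end{align}
Here $\mathbb H$ is the evolution kernel and $\Delta=a\Delta^{(1)}+a^2\Delta^{(2)}+\cdots$ is the conformal anomaly, given in Appendix~\ref{app:A}.

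At the critical point $O$ can be expanded in conformal primary operators of spin $1,2,\ldots$ and their derivatives along $\eta$. Primaries of different spin have a vanishing two-point function, up to contact terms which have no imaginary part. Only $J_0$ and its derivatives therefore contribute to the correlator with $J_0^\dagger$. It follows that $\Phi(x,s)$ is a function of $s$ times a function $\varphi(x)$, whose moments are the coefficients of these derivatives. Since $\langle J_0(z\eta)J_0^\dagger(\bar\eta)\rangle\propto z^{-d}$ for a conserved current, we also have
\begin{align}
F(z_1,z_2)\equiv\langle O(z_1,z_2)J_0^\dagger(\bar\eta)\rangle\propto\int_0^1dx\,\varphi(x)\,z_x^{-d},\qquad z_x=xz_1+\bar xz_2,\quad z_{1,2}>0.
\end{align}

The current has no anomalous dimension, so $\mathbb HF=0$. The transformation $\delta y=2(\bar\eta\cdot y)y-y^2\bar\eta$ vanishes at $y=\bar\eta$, together with its local dilatation and rotation. It leaves $J_0^\dagger(\bar\eta)$ invariant, so $S_+F=0$. For $d=4+2b$ one has
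\begin{align}
\big[z_1^2\partial_1+z_2^2\partial_2+(2+b)(z_1+z_2)\big]z_x^{-d}=z_{12}\big[x\bar x\partial_x+(2+b)(1-2x)\big]z_x^{-d}.
\end{align}
After an integration by parts, $S_+F=0$ becomes
\begin{align}
x\bar x\,\varphi'-(1+b)(1-2x)\varphi=\hat\Delta\varphi,\label{eq:ODE}
\end{align}
where $\hat\Delta$ is the action of $\Delta$ on the weight function. Integrated against $\xi^k$, this equation expresses the $(k+1)$th moment through lower ones. It thus fixes all moments up to a common factor.

To return to four dimensions, note that the renormalized density is a series in $a$ with coefficients regular at $\epsilon=0$. Its LO term is proportional to $(x\bar x)^{1-\epsilon}$, where $x\bar x$ comes from the Dirac trace and $(x\bar x)^{-\epsilon}$ from phase space. After substituting $\epsilon=-b$, each order of Eq.~\eqref{eq:ODE} is a polynomial identity in $n_f$, so we may evaluate it at $\beta_0=0$. Then $\epsilon=O(a^2)$, and to order $a^2$ only the LO term is sensitive to $\epsilon$. Hence $\varphi\propto(x\bar x)^b\,\Phi|_{d=4}+O(a^3)$. The factor $(x\bar x)^b$ cancels $b$ in Eq.~\eqref{eq:ODE}, and we obtain
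\begin{align}
(x\bar x)^2C_Fg_1'&=\hat\Delta^{(1)}(x\bar x),\nonumber\\
(x\bar x)^2\Big[C_F^2g_P'+\frac{C_F}{N_c}g_N'\Big]&=\hat\Delta^{(2)}(x\bar x)\Big|_{\beta_0=0}+C_F\hat\Delta^{(1)}(x\bar xg_1).\label{eq:master}
\end{align}

The right-hand sides are calculated in Appendix~\ref{app:A}. For each color structure the result has the form
\begin{align}
(x\bar x)^2g'=r-\bar r,\qquad r=x^2U+x\bar xV.\label{eq:r}
\end{align}
At NLO, $U_1=0$ and $V_1=2l$, which reproduces the known $g_1$. At NNLO,
\begin{align}
U_P&=\cS+\frac12\cD-\frac{l^3}6-\frac{l^2}4-\frac{13}{12}l,&
V_P&=\frac43l^3-6l^2\bar l-l^2+\Big(\frac{121}6-12\zeta_2\Big)l,\nonumber\\
U_N&=\cT-\cD-\frac{l^2}2-\frac l6,&
V_N&=2\cT-\cD-\frac23l.\label{eq:UV}
\end{align}
Equation~\eqref{eq:r} is equivalent to $x\bar x\,\partial_x(g-\hat{\mathbf S}[U/\bar x])=W-\bar W$ with $W=V-xU'$. By Eq.~\eqref{eq:rules},
\begin{align}
W_P-\bar W_P=\frac43L^3-2l\bar lL+\Big(\frac{121}6-12\zeta_2\Big)L,\qquad
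W_N-\bar W_N=2(\cT-\bar\cT)-3(\cD-\bar\cD)+\frac43L.
\end{align}
Integrating once and fixing the constants by Eq.~\eqref{eq:norm}, we arrive at our main result,
\begin{align}
g_P={}&\frac{L^4}3-6\zeta_2L^2+l^2\bar l^2+9\zeta_4+\frac{121}{12}(L^2-2\zeta_2)+\frac{215}{12}\nonumber\\
&+\hat{\mathbf S}\Big[4\Li_4(x)-4l\Li_3(x)+2l^2\Li_2(x)+\frac{U_P}{\bar x}\Big],\label{eq:gP}\\
g_N={}&l^2\bar l^2-\zeta_2L^2-12\zeta_4+\frac23(L^2-2\zeta_2)-\frac{13}6\nonumber\\
&+\hat{\mathbf S}\Big[8\Li_4(x)-2(l+3\bar l)\Li_3(x)+2l\bar l\Li_2(x)-2\Li_2^2(x)-3\cT+\frac{U_N}{\bar x}\Big].\label{eq:gN}
\end{align}
As $x\to0$, we have $g_P\sim l^4/3$, $g_\beta\sim l^3/6$ and $g_N=O(l^2)$. The leading endpoint logarithm at NNLO is therefore absent from the large-$\beta_0$ approximation. By chiral symmetry, the same density enters the sum rules for the pion DA.

Next we take the Gegenbauer moments,
\begin{align}
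c_n=6\int_0^1dx\,C_n^{3/2}(\xi)\,\Phi=\delta_{n0}+aC_Fc_n^{(1)}+a^2\Big[C_F^2c_n^P+\frac{C_F}{N_c}c_n^N+C_F\beta_0c_n^\beta\Big].
\end{align}
Odd moments vanish, and $c_0$ is given by Eq.~\eqref{eq:norm}. Define $j=1/[(n+1)(n+2)]$ and
\begin{align}
\sigma=2\sum_{k=1}^{n+1}\frac1k,\qquad S_{\pm m}=\sum_{k=1}^{n+1}\frac{(\pm1)^k}{k^m},\qquad
Y=2\sum_{k=1}^{n+1}\frac1k\sum_{i=1}^k\frac{(-1)^i}{i^2}-S_{-3}.
\end{align}
For every even $n\ge2$, the integrals of Appendix~\ref{app:B} give
\begin{align}
c_n^{(1)}={}&\frac{12(\sigma-1-2j)}{n(n+3)},\nonumber\\
c_n^P={}&\frac6{n(n+3)}\Big[\frac43\sigma^3-\frac{56}3S_3+48Y-24(\sigma+1+2j)S_{-2}-\Big(\frac72+9j\Big)\sigma^2\nonumber\\
&\qquad\qquad+\Big(\frac{53}3-9j-4j^2\Big)\sigma+4j^3+14j^2-\frac{69}2j-\frac{229}{12}\Big],\nonumber\\
c_n^N={}&\frac6{n(n+3)}\Big[4Y+4S_3-4jS_{-2}+\Big(\frac13+2j\Big)\sigma-4j^3-12j^2-4j+\frac56\Big],\nonumber\\
c_n^\beta={}&\frac{24S_{-2}-3\sigma^2+(16+12j)\sigma+12j^2-2j-10}{n(n+3)}+j\Big(9\sigma-3j+\frac{25}2-6\ell\Big).\label{eq:cn}
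\end{align}
For example, $c_2^P=319/48$, $c_2^N=-71/48$ and $c_2^\beta=139/48-\ell/2$. The case $n=2$ lies within the scope of Ref.~\cite{Gracey}, and we do not claim it as new.

These formulas can be tested against the three-loop mixing matrix $\gamma_{nk}$ of Ref.~\cite{BMMS17}. The condition $\mathbb HF=0$ reads $\sum_{k\le n}\gamma_{nk}c_k^*=0$, where $c_k^*$ are the moments of $\varphi$. At $\beta_0=0$, they are $c_0^*=1$ and $c_n^*=c_n/c_0-6\beta_1a^2/[n(n+3)]$. For $N_c=3$ and $n_f=33/2$, Eq.~\eqref{eq:cn} and the one- and two-loop entries then require
\begin{align}
\gamma^{(3)}_{20}=-550.3086,\qquad\gamma^{(3)}_{40}=-373.0434,\qquad\gamma^{(3)}_{60}=-308.1624.
\end{align}
All three agree with that matrix, in which for instance $\gamma^{(3)}_{20}=\frac{49024}{81}-\frac{28700}{243}n_f+\frac{236}{81}n_f^2$. Both calculations start from the same anomaly, so this tests our transcription of the kernels and the integrations.

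Finally, we subtract the continuum above $s_\rho$ and perform the Borel transformation. The sum rules become $4\pi^2f_\rho^2e^{-m_\rho^2/M^2}\langle\xi^n\rangle_{2;\rho}^\|=M^2\mathcal R_n$, with
\begin{align}
\mathcal R_n=\frac{3K_n\,(1-e^{-s_\rho/M^2})}{(n+1)(n+3)}+\frac{\pi\langle\alpha_sG^2\rangle}{3M^4}+\frac{4\pi^2(m_u+m_d)\langle\bar qq\rangle}{M^4}+\frac{16\pi^2}{81}(4n-7)\frac{\langle g_s\bar qq\rangle^2}{M^6}.\label{eq:SR}
\end{align}
The radiative factor $K_n=2(n+1)(n+3)\int_0^1dx\,\xi^n\Phi$ equals one in Refs.~\cite{ZDF,Luo}. It follows by expanding $\xi^n$ in Gegenbauer polynomials, e.g., $K_2=c_0+\frac23c_2$ and $K_4=c_0+\frac{28}{27}c_2+\frac8{27}c_4$. Since $\Phi$ is linear in $\ell$, the integral over $s$ replaces $\ell$ by
\begin{align}
\ell_M=\ln\frac{s_\rho}{\mu^2}-\frac1{1-e^{-s_\rho/M^2}}\int_0^{s_\rho/M^2}dt\,\frac{1-e^{-t}}t.
\end{align}

The power corrections in Eq.~\eqref{eq:SR} are the standard ones~\cite{SVZ,CZ,BB}, with LO coefficients and factorized four-quark condensates. Reference~\cite{ZDF} has $2n+1$ in place of $4n-7$. We keep the latter, which reduces at $n=0$ to the $\rho$-meson sum rule of Ref.~\cite{SVZ}, and we omit the other dimension-six terms of Ref.~\cite{ZDF}. We normalize by the zeroth sum rule, $\langle\xi^n\rangle_{2;\rho}^\|=\mathcal R_n/\mathcal R_0$. This coincides with the prescription of Ref.~\cite{ZDF} when the zeroth sum rule reproduces $f_\rho$.

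\section{Numerical analysis}\label{sec:3}

All numbers in this section are direct evaluations of the formulas above, with $N_c=n_f=3$. Table~\ref{tab:c} lists the Gegenbauer coefficients. At $\mu^2=s$, the ratio of the $\beta_0$-independent NNLO term to the $\beta_0$ term is $0.32$, $1.3$, $2.4$, $3.9$ and $5.8$ for $n=2,\ldots,10$. The dominance of the $\beta_0$ term seen for $n\le2$ thus does not extend to the higher Gegenbauer moments.

\begin{table}[ht]
\caption{Gegenbauer coefficients of the perturbative density at $\ell=0$. The last two columns add up to the coefficient of $a^2$.}\label{tab:c}
\begin{tabular}{rrrrrcc}
\hline\hline
$n$&$c_n^{(1)}$&$c_n^P$&$c_n^N$&$c_n^\beta$&~$C_F^2c_n^P+C_Fc_n^N/N_c$~&$C_F\beta_0c_n^\beta$\\\hline
0&~3.0000&~0.5000&1.0000&~2.0753&1.333&24.904\\
2&3.0000&6.6458&~$-1.4792$&2.8958&11.157&34.750\\
4&1.5000&9.9942&$-1.1250$&1.1458&17.267&13.750\\
6&0.9222&9.3943&$-0.7946$&0.5636&16.348&6.763\\
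8&0.6321&8.3229&$-0.5855$&0.3106&14.536&3.727\\
10&0.4638&7.3146&$-0.4496$&0.1825&12.804&2.190\\
\hline\hline
\end{tabular}
\end{table}

For the sum rules we take $\mu=1~{\rm GeV}$ and $\alpha_s(\mu)=0.48(3)$. The other inputs have the central values of Ref.~\cite{ZDF}: $m_\rho=775~{\rm MeV}$, $\langle\alpha_sG^2\rangle=0.038(11)~{\rm GeV}^4$, $(m_u+m_d)\langle\bar qq\rangle=-1.65\times10^{-4}~{\rm GeV}^4$ and $\langle g_s\bar qq\rangle^2=2.08(73)\times10^{-3}~{\rm GeV}^6$. We use the window $1\le M^2\le1.5~{\rm GeV}^2$, in which the continuum is below $40\%$, and $s_\rho=1.5(2)~{\rm GeV}^2$. At central values the zeroth sum rule gives $f_\rho=211$--$212~{\rm MeV}$ across the window, in agreement with the value $210(4)~{\rm MeV}$ used in Ref.~\cite{ZDF}.

Table~\ref{tab:K} gives the radiative factors in the form
\begin{align}
K_n=1+k_1\frac{\alpha_s}\pi+\big(k_2^0+k_2^\beta-k_2^\ell\,\ell_M\big)\Big(\frac{\alpha_s}\pi\Big)^2,
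\end{align}
where $k_2^0$ comes from Eqs.~\eqref{eq:gP} and \eqref{eq:gN}. It also shows the shift $\delta_n=3(K_n/K_0-1)/[(n+1)(n+3)]$ of the normalized perturbative $\xi$-moment.

\begin{table}[ht]
\caption{Radiative factors for the $\xi$-moments. $K_n$ and $\delta_n$ refer to $M^2=1.25~{\rm GeV}^2$, where $\ell_M=-0.908$. The last column is the total error on $\langle\xi^n\rangle_{2;\rho}^\|$ quoted in Ref.~\cite{ZDF}.}\label{tab:K}
\begin{tabular}{rccccccc}
\hline\hline
$n$&$k_1$&$k_2^0$&$k_2^\beta$&$k_2^\ell$&$K_n$&$\delta_n$&Error\\\hline
0&~1.000~&~0.083~&~1.556~&~2.250~&~1.239~&0&--\\
2&1.667&0.548&3.004&2.500&1.391&~0.025~&0.006\\
4&2.185&1.126&4.063&2.683&1.512&0.019&0.004\\
6&2.615&1.749&4.897&2.829&1.615&0.014&0.005\\
8&2.984&2.390&5.582&2.949&1.705&0.011&0.0035\\
10&3.310&3.034&6.162&3.052&1.785&0.009&0.0028\\
\hline\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The moment $a_{2;\rho}^\|=\frac7{12}(5\langle\xi^2\rangle_{2;\rho}^\|-1)$ at $1~{\rm GeV}$, with the same inputs at each order.}\label{tab:a2}
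\begin{tabular}{cccc}
\hline\hline
$M^2~[{\rm GeV}^2]$&LO&NLO&NNLO\\\hline
1.00&~0.136~&~0.169~&0.180\\
1.25&0.091&0.130&0.145\\
1.50&0.067&0.109&0.125\\
\hline\hline
\end{tabular}
\end{table}

The second moment is shown order by order in Table~\ref{tab:a2}. At $\mu=1~{\rm GeV}$ we obtain
\begin{align}
a_{2;\rho}^\|=0.145^{+0.044}_{-0.032},\qquad\langle\xi^2\rangle_{2;\rho}^\|=0.250^{+0.015}_{-0.011}.
\end{align}
The error on $a_{2;\rho}^\|$ adds in quadrature the Borel window (${}^{+0.036}_{-0.019}$), the gluon condensate ($0.018$), the four-quark condensate ($0.007$), $s_\rho$ ($0.006$) and $\alpha_s$ ($0.004$). It also includes the whole NNLO shift ($0.014$) as an estimate of higher orders. Omitted condensates and duality violations are not included. The tables show the following.
\begin{itemize}
\item The radiative shifts $\delta_n$ are about three to five times the total errors quoted in Ref.~\cite{ZDF}, for all five moments.
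\item Radiative corrections raise $a_{2;\rho}^\|$ by $0.054$, which is more than half of the difference from Ref.~\cite{ZDF}. The analyses also differ in the threshold, the window and the dimension-six terms.
\item Leading-logarithmic evolution with $\alpha_s(2~{\rm GeV})=0.30$ gives $a_{2;\rho}^\|(2~{\rm GeV})\simeq0.11$, consistent with the LQCD value $0.132(27)$. Our result also agrees with the NLO value $0.18(10)$~\cite{BB} and with the illustrative renormalon-chain estimate $0.15$~\cite{MV2}, both at $1~{\rm GeV}$.
\item Our error is larger than the one quoted in Ref.~\cite{ZDF} and is dominated by the power corrections. Their relative size grows rapidly with $n$. For $n\ge4$ we therefore give only the perturbative term, which can be used unchanged with nonlocal condensates.
\end{itemize}

\section{Summary}\label{sec:4}

We have completed the $O(\alpha_s^2)$ perturbative term in the sum rules for the $\rho$-meson longitudinal leading-twist DA. Firstly, a conformal Ward identity reduces the missing part of the three-loop spectral density to Eq.~\eqref{eq:master}, whose solution is given in Eqs.~\eqref{eq:gP} and \eqref{eq:gN}. Secondly, Eq.~\eqref{eq:cn} gives all Gegenbauer moments. The new terms exceed the $\beta_0$ terms for $n=4,\ldots,10$ and contain the leading endpoint logarithm. Lastly, the corrected sum rule gives $a_{2;\rho}^\|(1~{\rm GeV})=0.145^{+0.044}_{-0.032}$. The condensate coefficients remain at LO, and we have not recalculated the $D\to\rho$ form factors.

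\appendix
\section{Action of the conformal anomaly}\label{app:A}

Let $z_{12}^\alpha=\bar\alpha z_1+\alpha z_2$, $w=1-\alpha-\beta$ and $\tau=\alpha\beta/(\bar\alpha\bar\beta)$. We need $\Delta$ only on symmetric functions $f(z_1,z_2)$. The terms of Refs.~\cite{BM,BMMS16} that interchange the two fields can then be merged with the others, and
\begin{align}
\Delta f=\int_0^1d\alpha\Big[k(\alpha)+\int_\alpha^1\frac{dt}t\varkappa(t)\Big]\big[f(z_{12}^\alpha,z_2)-f(z_1,z_{21}^\alpha)\big]
+\int_0^1d\alpha\int_0^{\bar\alpha}d\beta\,\Omega\,\big[f(z_{12}^\alpha,z_{21}^\beta)-f(z_{12}^\beta,z_{21}^\alpha)\big].\label{eq:Delta}
\end{align}
At one loop, $\varkappa=-2C_F\bar t/t$ and $k=\Omega=0$. At two loops~\cite{BMMS16},
\begin{align}
z_{12}\Delta^{(2)}=z_{12}\Delta_+^{(2)}+\tfrac14[\mathbb H^{(2)},z_1+z_2],
\end{align}
where $\Delta_+^{(2)}$ has $k=0$ and $\Omega=\omega$. We set $\beta_0=0$ and label the coefficients of $C_F^2$ and $C_F/N_c$ by $P$ and $N$. In the kernels, $l,\bar l,L,\cD,\bar\cD$ are evaluated at the first argument, $t$ or $\alpha$. The result of Ref.~\cite{BMMS16} is
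\begin{align}
\varkappa_P={}&4\bar t\,\bar\cD+4\Big(\frac{t^2}{\bar t}-\frac{2\bar t}t\Big)\cD-2tl\bar l-\frac{\bar t(2-t)}t\bar l^2+\frac{t^2}{\bar t}l^2
-2\Big(1+\frac1t\Big)\bar l-2\Big(1+\frac1{\bar t}\Big)l-\frac{16\bar t}{3t}-1-5t,\nonumber\\
\varkappa_N={}&\frac{2\bar t}t\Big[(2+t)(\bar\cD-\cD)-(2-t)\Big(\frac t{\bar t}l+\bar l\Big)-\zeta_2t-\frac43\Big]-1+2t,\nonumber\\
\omega_P={}&\Big(\frac1\alpha-\alpha\Big)(4\bar\cD+\bar l^2)-4\alpha\cD-2(\alpha+\beta)l\bar l+\beta\bar l^2-\alpha l^2
+\frac{(\beta-2\bar\alpha)(2+\alpha)}\alpha\bar l-2\Big(\alpha+\beta+\frac1{\bar\alpha}\Big)l-15\alpha,\nonumber\\
\frac{\omega_N}2={}&\Big(\frac1\alpha-\alpha\Big)\big[E-2\Li_2(\alpha)-l\bar l\big]+\Big(\frac1{\bar\alpha}-\bar\alpha\Big)G
+\alpha\ln\tau+\frac{\alpha\bar\tau^2}\tau\ln\bar\tau-\bar\beta l-\Big(\frac{\bar\alpha}\alpha+\frac{\beta^2}{\bar\beta}\Big)\bar l.
\end{align}
Here $E=\Li_2(\beta/\bar\alpha)-\Li_2(\beta)$ and $G=\Li_2(\alpha/\bar\beta)-\Li_2(\alpha)-\ln\bar\alpha\ln\bar\beta$. The five-term relation gives $E+G=\Li_2(\tau)$. Up to a multiple of the identity, the two-loop evolution kernel is~\cite{BM,BMMS16}
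\begin{align}
\mathbb H^{(2)}f&=\int_0^1d\alpha\,\frac{\bar\alpha}\alpha\chi\,\big[2f-f(z_{12}^\alpha,z_2)-f(z_1,z_{21}^\alpha)\big]
+\int_0^1d\alpha\int_0^{\bar\alpha}d\beta\,h\,f(z_{12}^\alpha,z_{21}^\beta),\nonumber\\
\chi_P&=8\Big[\bar l^2-\frac32\bar l-\frac{1+\bar\alpha}{\bar\alpha}l\bar l+\frac43-2\zeta_2\Big],\qquad\chi_N=\frac{16}3-8\zeta_2,\nonumber\\
h_P&=8\Big[\ln w-\frac12\ln^2w+2\zeta_2-\frac{10}3+\psi(\alpha)+\psi(\beta)\Big],\qquad
\psi(\alpha)=l\bar l-\frac{\bar l^2}2+l-\Big(\frac12+\frac1\alpha\Big)\bar l,\nonumber\\
h_N&=-8\Big[\Li_2(\tau)+\ln^2\bar\tau-\Big(\tau+\frac1\tau\Big)\ln\bar\tau-\zeta_2+\frac53\Big].
\end{align}
Our $h_P$ corresponds to $\frac12\ln\tau$ where Eq.~(54) of the arXiv version of Ref.~\cite{BM} has $\ln\tau$. This coefficient is fixed by the forward anomalous dimensions. The form above gives the known value $-128/27$ for the $P$ part at spin two, while the other would give $-74/27$.

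The commutator with $z_1+z_2$ multiplies a kernel by $(\beta-\alpha)z_{12}$. Thus $\Delta^{(2)}$ has $k=\bar\alpha\chi/4$ and $\Omega=\omega-\alpha h/4$. We write $\simeq$ for equality up to terms symmetric under $\alpha\leftrightarrow\beta$ or $x\leftrightarrow\bar x$, which drop out. The $\beta$-dependent part of $\omega_P$ is $-2\beta\psi(\alpha)$, and it combines with $-2\alpha\psi(\beta)$ into a symmetric term. We are left with
\begin{align}
\Omega_P&\simeq A_P(\alpha)+\alpha(\ln^2w-2\ln w),\nonumber\\
\Omega_N&\simeq A_N(\alpha)+2\Big[\frac E\alpha+\Big(\frac\alpha{\bar\alpha}+2\alpha\Big)G+\alpha(\ln^2\bar\tau-2\ln\bar\tau)+\Big(2\beta-\frac\beta{\bar\beta}\Big)\ln\bar\alpha\Big],\nonumber\\
A_P&=\frac{4\bar\cD+\bar l^2-4\bar\alpha\bar l}\alpha+\alpha\Big(3\bar l-l^2-\frac{25}3\Big)-\Big(4\alpha+\frac2{\bar\alpha}\Big)l,\nonumber\\
A_N&=2\Big\{\alpha\Big(L+\frac53-\zeta_2\Big)-\Big(\frac1\alpha-\alpha\Big)\big[2\Li_2(\alpha)+l\bar l\big]-l-\frac{\bar\alpha}\alpha\bar l\Big\}.\label{eq:Omega}
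\end{align}

From now on the functions $l$, $\cD$, etc.\ again have argument $x$. The substitution $f\to f(z_{12}^\alpha,z_{21}^\beta)$ moves a momentum fraction $x$ to $wx+\beta$. Therefore $\hat\Delta(x\bar x)=r-\bar r$, with
\begin{align}
r=\int_0^{\bar x}d\alpha\Big[k+\int_\alpha^1\frac{dt}t\varkappa\Big]\frac{x(\bar x-\alpha)}{\bar\alpha^3}
+\int_0^{\bar x}d\alpha\int_0^xd\beta\,\Omega\,\frac{(x-\beta)(\bar x-\alpha)}{w^3}.\label{eq:rint}
\end{align}
The logarithmic divergence at $\alpha=0$ is proportional to $x\bar x$ and cancels in $r-\bar r$. We evaluate four groups of terms, writing each as $r\simeq x^2U+x\bar xV$.

(i) \emph{Kernels of one variable.} For $\varkappa$, $k$ and $A$, one integration in Eq.~\eqref{eq:rint} is rational and gives
\begin{align}
r\simeq\int_x^1dy\Big\{x\bar x\Big[\frac{\varkappa(\bar y)}y+\frac{k(\bar y)}{y^2}\Big]
+\frac{x^2}{2y^2}\Big[A(\bar y)-y\varkappa(y)-\bar y\varkappa(\bar y)-\frac{2\bar y}yk(\bar y)\Big]\Big\}.
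\end{align}
At one loop this yields $r\simeq2C_Fx\bar xl$. At two loops, partial fractions and integration by parts with Eq.~\eqref{eq:rules} give
\begin{align}
U_P^{\rm(i)}&=5\cS-l^3-\tfrac72\cD-2l^2-\tfrac{11}6l,\nonumber\\
V_P^{\rm(i)}&=4\cS-2l^2\bar l-\tfrac23l^3-4\cD-\tfrac72l^2+\big(\tfrac{32}3-4\zeta_2\big)l,\nonumber\\
U_N^{\rm(i)}&=2\cT-\bar\cT+\zeta_2L-3\zeta_3-2\cD+\bar\cD+\zeta_2-\tfrac12l^2-\tfrac53l,\nonumber\\
V_N^{\rm(i)}&=4\cT-2\cD+\big(2\zeta_2-\tfrac53\big)l.
\end{align}

(ii) \emph{The rest of $\Omega_P$.} For $\Omega=\alpha w^p$ the integrals in Eq.~\eqref{eq:rint} involve only powers, and
\begin{align}
r\simeq\frac{x^{1+p}\bar x+x^2(x^p-1)/p}{(1-p^2)(2-p)}.
\end{align}
Applying $\partial_p^2-2\partial_p$ at $p=0$ gives
\begin{align}
U_P^{\rm(ii)}=\tfrac16l^3-\tfrac14l^2+\tfrac34l,\qquad V_P^{\rm(ii)}=\tfrac12l^2-\tfrac12l.
\end{align}

(iii) \emph{The rest of $\Omega_N$.} Put $X=x/\bar x$, $\beta/\bar\beta=Xu$ and $\alpha/\bar\alpha=v/X$. Then $\tau=uv$, and the measure in Eq.~\eqref{eq:rint} becomes $x\bar x\,\bar u\bar v\,du\,dv/\bar\tau^3$ on the unit square. The functions $E$ and $G$ vanish at $\beta=0$ and obey $\beta\partial_\beta E=\bar\beta\partial_\beta G=-\ln\bar\tau$. For these terms we first integrate by parts in $\beta$, which leaves $\partial_\beta\Omega$ with the measure $x^2\bar u^2\bar\beta^2du\,dv/(2\bar\tau^2)$. After using $\alpha\bar\beta=(\alpha-\tau\bar\beta)/\bar\tau$, one integration is independent of $x$. With $\lambda=\ln\bar u$ and $\br f=\int_0^1du\,Xf(u)/(1+Xu)$, the terms in the square bracket of $\Omega_N$ contribute
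\begin{align}
E/\alpha&\to-\tfrac12x\bar x\br{\bar u^2e_0/u}-\tfrac12\bar x^2\br{\bar u^2e_1/u^2},\nonumber\\
(\alpha/\bar\alpha+2\alpha)G&\to x\bar x\br{\bar u^2e_3/u}-\tfrac14\bar x^2\br{(2\bar u^2e_2+2\lambda^2+6\lambda+6u+u^2)/u^2},\nonumber\\
\alpha(\ln^2\bar\tau-2\ln\bar\tau)&\to-\tfrac14x\bar x\br{(2\lambda^2+2\lambda+2u-u^2)/u},\nonumber\\
(2\beta-\beta/\bar\beta)\ln\bar\alpha&\to x^2(l-\cD)+x\bar x\bar l-\tfrac12\bar x^2\br{\bar u(\bar u\lambda+u)/u^2},
\end{align}
where
\begin{align}
e_1=\frac{\lambda+u}{\bar u},\qquad e_0=e_1-\Li_2(u)-\frac{\lambda^2}2,\qquad
e_2=e_1+\frac{\lambda^2}2,\qquad e_3=\frac{2\lambda+1-\bar u^2}{4\bar u^2}-e_1.
\end{align}
The identity $\br f+X\br{uf}=X\int_0^1f\,du$ removes the powers of $u$. The basic integrals, needed here and in (iv), are
\begin{gather}
\br1=-\bar l,\quad\br\lambda=-\Li_2(x),\quad\br{\lambda^2}=2\Li_3(x),\quad
\br{\ln u}=\Li_2(-X),\quad\br{\ln^2u}=-2\Li_3(-X),\nonumber\\
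\br{\Li_2(u)}=2S_{1,2}(x)-\Li_3(x)+\bar l\cD,\qquad
\br{\lambda\ln u}=2\Li_3(x)-S_{1,2}(x)-\bar l\cD.
\end{gather}
Including the factor 2 in Eq.~\eqref{eq:Omega}, we find
\begin{align}
U_N^{\rm(iii)}=\bar\cT-\cT-\zeta_2L+3\zeta_3+\cD-\bar\cD-\zeta_2+\tfrac32l,\qquad
V_N^{\rm(iii)}=-2\cT+\cD+(1-2\zeta_2)l.
\end{align}

(iv) \emph{The one-loop iteration.} The constant in $g_1$ contributes $r\simeq2(5-2\zeta_2)x\bar xl$. For the $L^2$ term we set $y=x/\bar\alpha$ and integrate by parts. We then substitute $y/\bar y=X/u$ and use $r\simeq-\bar r$. With $\Lambda=L+\ln u$,
\begin{align}
r&\simeq2\int_x^1dy\,\ln\Big(1-\frac xy\Big)\Big[2\ln\frac y{\bar y}-y\ln^2\frac y{\bar y}\Big]\nonumber\\
&\simeq(1-\bar x^2)(lL^2+2\zeta_3-2\zeta_2L)+2x(lL-\zeta_2)-\br{2(l+\lambda)(1+\Lambda)+\bar x^2\Lambda^2}.
\end{align}
The two contributions together give
\begin{align}
U_P^{\rm(iv)}=-4\cS+\tfrac23l^3+4\cD+2l^2,\qquad
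V_P^{\rm(iv)}=-4\cS-4l^2\bar l+2l^3+4\cD+2l^2+(10-8\zeta_2)l.
\end{align}
The sum of (i)--(iv) is Eq.~\eqref{eq:UV}.

\section{Gegenbauer moments}\label{app:B}

Let $\cE_m[f]=-\int_0^1dx\,f\,\partial_xp_m$, where $p_m=P_m(1-2x)$ is a Legendre polynomial. Then $\cE_m[\bar f]=(-1)^{m+1}\cE_m[f]$. For even $n$ we have $\cE[f]\equiv\cE_{n+1}[f]=2\int_0^1dx\,C_n^{3/2}f$. The Gegenbauer equation, Eq.~\eqref{eq:r} and $r(0)=r(1)=0$ give
\begin{align}
6\int_0^1dx\,x\bar x\,C_n^{3/2}g=-\frac6{n(n+3)}\,\cE[r'].\label{eq:cE}
\end{align}
The identity $x(p_m+p_{m-1})'=m(p_m-p_{m-1})$ implies, for $f(1)=0$,
\begin{align}
\cE_m[f]=-\sum_{k=1}^m\frac{\cE_k[xf']+\cE_{k-1}[xf']}k.
\end{align}
Starting from $\cE_m[1]=1-(-1)^m$ and using Eq.~\eqref{eq:rules}, we obtain
\begin{gather}
\cE[l]=-\sigma,\qquad\cE[l^2]=\sigma^2,\qquad\cE[l^3]=-\sigma^3-4S_3,\qquad\cE[\cD]=2S_{-2},\nonumber\\
\cE[\cS]=2\sigma S_{-2}-2Y,\qquad\cE[\cT]=-2Y-2S_3,\qquad\cE[l^2\bar l+2\zeta_2l-2\zeta_3]=4\sigma S_{-2}-4S_3.
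\end{gather}
The last entry uses $x\partial_x(l^2\bar l-2\bar\cS)=2l\bar l$. Factors of $x$ are removed with the Legendre equation, which gives $\cE[xf]=f(1)-j\,\cE[x\bar x(xf)'']$. In particular,
\begin{gather}
\cE[xl]=-j,\qquad\cE[xl^2]=2j(\sigma-1-j),\qquad\cE[xl^3]=-3j\big[\sigma^2-2(1+j)\sigma+2j^2+4j\big],\nonumber\\
\cE[x\cD]=-j-j^2,\qquad\cE[x\cS]=j^3+2j^2-(j+j^2)\sigma,\qquad\cE[x\cT]=-2jS_{-2}-2j^3-4j^2,\nonumber\\
\cE\big[\partial_x\{x\bar x(l^2\bar l+2\zeta_2l)\}\big]=8Y-4S_3-4(\sigma+1+2j)S_{-2}-(6j+4j^2)\sigma+4j^3+10j^2+2j.
\end{gather}
Inserting Eq.~\eqref{eq:UV} into Eq.~\eqref{eq:cE} now gives $c_n^P$ and $c_n^N$. For $c_n^\beta$, the term with $1/\bar x$ in Eq.~\eqref{eq:gb} is integrated directly with the same list. The other terms of $g_\beta$ correspond to $r=x\bar x(\frac12l^2-2\cD+\frac53l)$.

\end{document}
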